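\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Noise-Induced Order and Re-entrant Phase Transitions\\
in Diffusions with Finite-Range Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the diffusions that Van den Broeck, Parrondo and Toral proposed in 1994 as an
example of a phase transition caused by noise alone. Their prediction has rested on
mean-field theory and simulation. We prove that the transition occurs in infinite systems
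with finite-range coupling: for each sufficiently large coupling strength, the system is
ergodic at weak noise, breaks its sign symmetry at intermediate noise, and is ergodic again
at strong noise. The result holds on $\Z^d$, $d\ge2$, for generic coupling weights, including
every non-degenerate nearest-neighbour coupling that is not exactly symmetric. It also holds
on all non-amenable Cayley graphs, with symmetric weights allowed. We identify the threshold
and the order parameter at strong coupling, and show that the two phases coexist in a small
external field. The exactly symmetric coupling on $\Z^d$ remains open.
\end{abstract}

\section{Introduction}

A basic question about spatially extended systems is whether random forcing can create order
that is absent from the deterministic dynamics. In a single diffusion, multiplicative noise can
change the number of peaks of the stationary density \cite{HL}, but the process remains
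ergodic. A phase transition requires more: infinitely many units must remember their initial
state for all time.

Van den Broeck, Parrondo and Toral \cite{VPT,VPTK} proposed that noise alone can cause such a
transition. Their model is the Stratonovich system
\begin{equation}\label{eq:intro}
 dx_i=\Big(-x_i(1+x_i^2)^2+D\sum_j P_{ij}(x_j-x_i)\Big)dt+\sigma(1+x_i^2)\circ dW_i,
\end{equation}
in which $P$ averages over the neighbours of site $i$. Without noise every bounded solution
tends to zero. Without coupling each site has a unimodal stationary density, whatever the
value of $\sigma$. Nevertheless, a mean-field approximation and simulations on the square
lattice indicate that, for large $D$, the symmetry $x\mapsto-x$ is broken at intermediate
$\sigma$ and restored at large $\sigma$. This re-entrant transition has become a standard
example of order created by noise; see the review \cite{SSG}.

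Rigorous work on noise-induced collective behaviour has concentrated on mean-field limits.
Scheutzow \cite{Sch} found oscillations created by noise in a nonlinear diffusion. Touboul,
Hermann and Faugeras \cite{THF} found noise-induced bifurcations in neural populations, and
Lu\c con and Poquet \cite{LP} treated excitable units. Avitabile and MacLaurin \cite{AM}
obtained noise-induced Turing-like bifurcations in the limit of sparse networks with
diverging degree. These results do not determine the invariant measures of a system in which
each unit has a fixed number of neighbours. Some variants of \eqref{eq:intro} have an explicit
Gibbs measure \cite{IGTS}, but \eqref{eq:intro} is not a reversible diffusion and no formula
for its invariant measures is known. To our knowledge, its ordered phase has not been
established on any graph of bounded degree.

Our approach shares some features with that of \cite{AM}. There, the noise is carried by the linear part
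of the dynamics, so that the mean and variance obey closed equations in which $\sigma$ is a
bifurcation parameter. The discrepancy between the network and its averaged version is then
controlled by a martingale whose quadratic variation is small \emph{whatever the state}, so
the estimate can be restarted at any time. In \eqref{eq:intro} the linear part is the coupling,
and a large $D$ takes the place of a large degree. On non-amenable graphs the equations for
the mean and variance close, up to a small error, for all time.

On $\Z^d$ the closure is only local, because the noise eventually creates droplets of the
opposite phase of every size. We show that the third moments of the coupling make the fronts
of the averaged equation move so that droplets are eroded. This is the mechanism of Toom's
cellular automata \cite{Toom}. Its consequences for phase coexistence were discussed by
Bennett and Grinstein \cite{BG}, and for continuous variables by He, Jayaprakash and Grinstein
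\cite{HJG}. Passing from a reaction-diffusion equation to a particle system by a block
argument follows Durrett and Neuhauser \cite{DN}. The difficulty here is that the erosion is
an effect of order $D^{-1/2}$, which is no larger than the fluctuations. We overcome it by
letting the linearisation about the front carry the noise.

Our results are the following.
\begin{enumerate}
\item For every coupling, the system is ergodic if $\sigma\le1$, and also if
$\sigma\ge C_0(1+D)$, where $C_0$ is an absolute constant.
\item On $\Z^d$, $d\ge 2$, with generic weights, and on non-amenable Cayley graphs, the
symmetry is broken for every $\sigma>1$ once $D$ is large. The transition is therefore
noise-induced and re-entrant, and the threshold $\sigma=1$ is sharp as $D\to\infty$.
\item The order parameter tends to $\sqrt{\sigma^2-1}$ as $D\to\infty$, in agreement with
mean-field theory.
\item Both phases survive a constant external field of size up to order $D^{-1/2}$.
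\end{enumerate}
On $\Z^d$ an arbitrarily small asymmetry of the nearest-neighbour weights is enough. We do
\emph{not} prove order for exactly symmetric weights on $\Z^d$, which is the case simulated
in \cite{VPT}.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:model} gives the model and
the theorems. Section~\ref{sec:fronts} analyses the averaged equation.
Section~\ref{sec:proofs} contains the probabilistic proofs, and Section~\ref{sec:conclusion}
discusses open questions. Two auxiliary lemmas are proved in the appendices.

\section{Notation}\label{sec:notation}

Matrices indexed by sites act on configurations by $(Px)_i=\sum_jP_{ij}x_j$, and $P^*$ is the
transpose. Inequalities between configurations or matrices hold entrywise, and scalar functions
are applied entrywise. On $\Z^d$, $|\cdot|$ is the maximum norm. A random configuration, or
its law, is \emph{tempered} if $\sup_i\E x_i^2<\infty$. A process is tempered if this bound is
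locally uniform in time. Constants $C,c>0$ may change from line to line. Outside
Appendix~\ref{app:wp} they never depend on $D$, on the external field $h$, or on time.

\section{Particle Model}\label{sec:model}

We add an external field $h\in[-1,1]$ to \eqref{eq:intro} and write the system in It\^o form,
\begin{equation}\label{eq:model}
 dx_i=\big(b(x_i)+h+D(\Delta x)_i\big)dt+\sigma g(x_i)\,dW_i,\qquad i\in G,
\end{equation}
where $D,\sigma\ge0$ and the $W_i$ are independent Brownian motions.

\subsection{Geometry and connectivity}

The sites form a countable group $G$ with identity $o$. We fix a finitely supported
probability $p$ on $G$ and set
\[
 P_{ij}=p(i^{-1}j),\qquad \Delta=P-I,\qquad \hat P=\tfrac12(P+P^*),\qquad H_t=e^{Dt\Delta}.
\]
The matrix $P$ is doubly stochastic and invariant under left translations. When $G=\Z^d$ we
write $\kappa_k(n)=\sum_jp(j)(n\cdot j)^k$ for $n\in\R^d$. The next assumption is needed only
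for the ordered phase.

\begin{hypothesis}[Connectivity]\label{hyp}
One of the following holds.
\begin{enumerate}
\item[(A)] $G=\Z^d$, the support of $p$ spans $\R^d$, and the quadratic form $\kappa_2$ does
not divide the cubic form $\kappa_3$.
\item[(B)] The norm $\varrho$ of $\hat P$ on $\ell^2(G)$ is less than $1$.
\end{enumerate}
\end{hypothesis}

\begin{remark}
Let $d\ge2$, and let $p$ be a nearest-neighbour kernel with $p(e_k)+p(-e_k)>0$ for each $k$.
Then
\[
 \kappa_2(n)=\sum_k\big(p(e_k)+p(-e_k)\big)n_k^2,\qquad
 \kappa_3(n)=\sum_k\big(p(e_k)-p(-e_k)\big)n_k^3 .
\]
If $\kappa_3(n)=(l\cdot n)\kappa_2(n)$, the coefficients of $n_kn_{k'}^2$ with $k\ne k'$ force
$l=0$. Hence (A) holds as soon as $p(e_k)\ne p(-e_k)$ for one $k$. A drift is not needed: the
uniform law on $\{e_1,e_2,-e_1-e_2\}\subset\Z^2$ has mean zero and satisfies (A). Divisibility
means that $n_1\kappa_2,\dots,n_d\kappa_2,\kappa_3$ are linearly dependent, which is an
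algebraic condition. So for $d\ge2$, (A) holds for almost every kernel of a given range.

By Kesten's theorem \cite{Kes}, (B) holds exactly when the support of $p$ generates a
non-amenable group. It covers the symmetric nearest-neighbour coupling on every regular tree
of degree at least three.
\end{remark}

\subsection{Nonlinearity and diffusion term}

We have $g(y)=1+y^2$, and the It\^o drift is
\[
 b(y)=y(1+y^2)(\sigma^2-1-y^2)=(\sigma^2-1)y+(\sigma^2-2)y^3-y^5 .
\]
We put $B=\max(0,\sup b')$ and, when $\sigma>1$, $x_*=\sqrt{\sigma^2-1}$.

\subsection{Initial conditions}

Initial conditions are tempered and independent of the noise. The next lemma is proved by
standard arguments in Appendix~\ref{app:wp}.

\begin{lemma}\label{lem:wp}
Each tempered initial condition gives a unique tempered solution of \eqref{eq:model}, and this
solution is strong. Moreover:
\begin{enumerate}
\item For every integer $k\ge1$ there is $C_k$, depending only on $k$ and an upper bound for
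$\sigma$, such that
\begin{equation}\label{eq:moments}
 \sup_i\E x_i(t)^{2k}\le C_k+\min\Big(C_kt^{-k/2},\ \sup_i\E x_i(0)^{2k}\Big).
\end{equation}
\item As $M\to\infty$, the solutions started from the constants $M$ and $-M$ converge to
solutions $X$ and $Y$ on $t>0$, whose joint law is translation invariant. Every tempered
solution driven by the same noise satisfies $Y\le x\le X$.
\item As $t\to\infty$, the laws of $X(t)$ and $Y(t)$ converge to translation-invariant tempered
invariant measures $\mu^+$ and $\mu^-$.
\end{enumerate}
\end{lemma}

The order parameters are $m^\pm=\int x_o\,d\mu^\pm$. We call the system \emph{ergodic} if it has
a unique tempered invariant measure, and the law of every tempered solution converges weakly
to it. By Lemma~\ref{lem:wp}, this is equivalent to $m^+=m^-$, that is, to
$\E[X_o(t)-Y_o(t)]\to0$. The symmetry $(x,h,W)\mapsto(-x,-h,-W)$ gives $m^-(h)=-m^+(-h)$.

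\subsection{Main results}

The first theorem concerns the two disordered regimes.

\begin{theorem}\label{thm:disorder}
There is an absolute constant $C_0$ such that, for every $G$, $p$, $D$ and $h\in[-1,1]$, the
system \eqref{eq:model} is ergodic if $\sigma\le1$ or $\sigma\ge C_0(1+D)$.
\end{theorem}

The second establishes the ordered phase.

\begin{theorem}\label{thm:order}
Assume Hypothesis~\ref{hyp}, and let $J\subset(1,\infty)$ be compact. There is $\eta_0>0$ such
that
\[
 \lim_{D\to\infty}\ \sup_{\sigma\in J}\ \sup_{|h|\le\eta_0D^{-1/2}}
 \big|m^\pm\mp\sqrt{\sigma^2-1}\big|=0 .
\]
In particular, $\mu^+\ne\mu^-$ for all these $\sigma$ and $h$ once $D$ is large.
\end{theorem}

Together they give the re-entrant transition.

\begin{corollary}
Assume Hypothesis~\ref{hyp}, let $h=0$, and let $1<\sigma_1<\sigma_2$. For every sufficiently
large fixed $D$, the system is ergodic for $0\le\sigma\le1$, has $m^+=-m^->0$ for
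$\sigma_1\le\sigma\le\sigma_2$, and is ergodic for $\sigma\ge C_0(1+D)$.
\end{corollary}

\section{Noise-induced bifurcation and moving fronts}\label{sec:fronts}

For large $D$ the coupling averages out the martingale term in \eqref{eq:model}. With $h=0$
this leaves the averaged equation $\partial_tu=D\Delta u+b(u)$, in which the noise survives as
the parameter $\sigma$ in $b$. The zero state undergoes a pitchfork bifurcation at $\sigma=1$,
which creates the stable states $\pm x_*$. In this section we construct strict subsolutions
that describe the invasion of one state by the other.

We assume Hypothesis~\ref{hyp}(A) and $\sigma\in J$. All constants are uniform over $J$. We set
\[
 \eps=D^{-1/2},\qquad T=D,\qquad \mathcal R[u]=D\Delta u+b(u)-\partial_tu .
\]
For bounded $u$, let $S^u(t,s)$ be the propagator on $\ell^\infty(\Z^d)$ of
$\partial_t\varphi=D\Delta\varphi+b'(u)\varphi$. Its entries are nonnegative.

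The function $\chi=\kappa_3/\kappa_2$, with $\chi(0)=0$, is odd and homogeneous of degree one.
It is not linear, so it is not additive. We may therefore fix nonzero $n_1,n_2,n_3\in\R^d$ with
\begin{equation}\label{eq:normals}
 n_1+n_2+n_3=0,\qquad \chi(n_1)+\chi(n_2)+\chi(n_3)<0,
\end{equation}
changing all three signs if necessary.

\begin{lemma}[Barriers]\label{lem:barriers}
There are $\eta_0,q_0>0$ with the following property. Given $q\in(0,q_0]$ and $K>0$, there is
$C_1$ such that, for all large $D$, there are functions
$u^0,\dots,u^3\colon\Z^d\times[0,T]\to\R$, smooth in time, each satisfying
\begin{equation}\label{eq:barrier}
 |u|\le C_1,\qquad \mathcal R[u]\ge2\eta_0\eps,\qquad
 \sum_jS^u(t,s)_{ij}\le C_1e^{C_1\eps(t-s)} .
\end{equation}
In addition:
\begin{enumerate}
\item $u^0_j(0)\le-K$ for all $j$, and $u^0_0(T)\ge-x_*-q/2$.
\item There are numbers $s_1,s_2,s_3$ with $s_1+s_2+s_3\ge1$ such that, for $a=1,2,3$,
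\[
 u^a_j(0)\le x_*-q\ \text{ for all }j,\qquad
 u^a_j(0)\le-x_*-q\ \text{ if }n_a\cdot j\le s_a,\qquad
 u^a_0(T)\ge x_*-q/2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The standing front.} Let $U\colon\R\to(-x_*,x_*)$ be the odd increasing solution of
\[
 U'=(x_*^2-U^2)\sqrt{(3+x_*^2+2U^2)/6}.
\]
Then $U''+b(U)=0$ and $|U^{(k)}|\le CU'$ for $1\le k\le5$. Both $U'(z)$ and $x_*-|U(z)|$ are
comparable to $\exp(-|b'(x_*)|^{1/2}|z|)$. Choose $\gamma,q_0>0$ so that $b'(y)\le-2\gamma$ for
$|y|\ge x_*-4q_0$. Since $U'$ is bounded below where $|U|\le x_*-q_0$, there is $A_0$ such that
\begin{equation}\label{eq:FM}
 b'(y)\le-2\gamma+\gamma A_0U'(z)\qquad\text{whenever }|y-U(z)|\le3q_0 .
\end{equation}

\emph{The flat barrier.} Take $u^0=-x_*-q/4-Ke^{-\gamma t}$. Then
$\mathcal R[u^0]\ge\gamma q/2$ and $b'(u^0)<0$. All the claims about $u^0$ follow for large $D$.

\emph{The speed.} Fix $n=n_a$, and write $\chi=\chi(n)$ and $\ell=(\kappa_2(n)/2)^{1/2}$. For
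$\eta>0$ define $c_a$ by
\begin{equation}\label{eq:speed}
 c_a\int (U')^2=-\frac\chi3\int(U'')^2-2x_*\eta .
\end{equation}
By \eqref{eq:normals} we can fix $\eta$ so small that $c_1+c_2+c_3\ge c>0$. Equation
\eqref{eq:speed} says that $\psi=\eta+c_aU'-\frac\chi3U'''$ satisfies $\int\psi U'=0$. The function
\[
 U_1(z)=U'(z)\int_0^z\frac1{U'(y)^2}\int_{-\infty}^y\psi(w)U'(w)\,dw\,dy
\]
solves $U_1''+b'(U)U_1=\psi$. The inner integral is at most $C(x_*-|U(y)|)\le CU'(y)$ in absolute
value, so $U_1$ is bounded. By its equation, so are its first four derivatives. Put
$\tilde U=U+\eps U_1/\ell$.

Let $U(z_1)=x_*-q/4$, and use the moving coordinate
\[
 z(j,t)=z_1+\frac\eps\ell\Big(n\cdot j-\big(D\kappa_1(n)+c_a\big)(T-t)\Big).
\]
For smooth $\varphi$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
 (D\Delta-\partial_t)\varphi(z)=\varphi''+\frac\eps\ell\Big(\frac\chi3\varphi'''-c_a\varphi'\Big)
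 +O\Big(\eps^2\sup_{|z'-z|\le C\eps}|\varphi''''(z')|\Big).
\end{equation}
Hence $\mathcal R[\tilde U(z)]=\eps\eta/\ell+O(\eps^2)$, and the same holds for every translate of
$\tilde U$. We take $\eta_0$ to be the least of the three values of $\eta/(3\ell)$.

\emph{The front barriers.} Following Fife and McLeod \cite{FM}, set
\[
 q_t=2qe^{-\gamma t},\qquad \xi=z(j,t)+A_0q_t,\qquad u^a=\tilde U(\xi)-q_t .
\]
For some $y$ between $u^a$ and $\tilde U(\xi)$,
\[
 \mathcal R[u^a]=\eps\eta/\ell+O(\eps^2)+q_t\big(-b'(y)+\gamma A_0\tilde U'(\xi)-\gamma\big).
\]
By \eqref{eq:FM} the last bracket is at least $\gamma-C\eps$. So $\mathcal R[u^a]\ge2\eta_0\eps$
for large $D$. The inequalities in part 2 hold with
\[
 s_a=\big(D\kappa_1(n_a)+c_a\big)T-2\ell(z_1+A_0q)/\eps,
\]
because $n_a\cdot j\le s_a$ means that $\xi\le-z_1$ at time $0$, while $\xi\ge z_1$ at $(0,T)$.
Since $\kappa_1$ is linear, $\sum_as_a\ge cD-C\sqrt D\ge1$.

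\emph{The propagator.} Let $\mathcal L=D\Delta+b'(u^a)-\partial_t$. Apply \eqref{eq:taylor} to
$U'$, and use $U'''+b'(U)U'=0$, $|U^{(k)}|\le CU'$ and $|u^a-U(\xi)|\le C\eps+q_t$. This gives
$\mathcal L[U'(\xi)]\le C(\eps+q_t)U'(\xi)$. For $t\ge s$ put
\[
 \varphi=A_0\big(1-e^{-\gamma(t-s)}\big)U'(\xi)+e^{-\gamma(t-s)} .
\]
Then $\varphi(s)=1$ and $0<\varphi\le C$. By \eqref{eq:FM},
\[
 \mathcal L\varphi\le C(\eps+q_t)\varphi+e^{-\gamma(t-s)}\big(b'(u^a)+\gamma-\gamma A_0U'(\xi)\big)
 \le C(\eps+q_t)\varphi .
\]
Positivity of the propagator gives
$S^{u^a}(t,s)\mathbf 1\le\varphi(t)\exp\big(C\int_s^t(\eps+q_{t'})\,dt'\big)$, which is the last
bound in \eqref{eq:barrier}.
\end{proof}

The barrier $u^a$ advances a half-space occupied by $x_*$ by the amount $s_a$. The complement
of three such half-spaces shrinks, because $\sum_as_a>0$.

\section{Proofs}\label{sec:proofs}

Sections~\ref{ssec:weak} and \ref{ssec:strong} prove Theorem~\ref{thm:disorder}.
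Section~\ref{ssec:closure} uses the mean and variance to prove the upper bound on $m^+$, and
the lower bound in case (B). The lower bound in case (A) takes three steps. In
Section~\ref{ssec:comparison} we show that the particle system stays above a barrier unless
the noise is locally exceptional. In Section~\ref{ssec:LD} we bound the probability of many
exceptional regions. In Section~\ref{ssec:peierls} we conclude by a contour argument.

\subsection{Weak noise}\label{ssec:weak}

Let $\delta=X-Y\ge0$. If $\sigma\le1$, then $b(X)-b(Y)\le-(X^3-Y^3)\le-\delta^3/4$. Translation
invariance gives $\E(\Delta\delta)_o=0$, and so
\[
 \frac d{dt}\E\delta_o\le-\tfrac14(\E\delta_o)^3 .
\]
Thus $\E\delta_o\to0$, and the system is ergodic.\qed

\subsection{Strong noise}\label{ssec:strong}

In this subsection $C$ is an absolute constant, $\sigma\ge\bar D:=1+D$, and $t\ge1$. All moments
are then bounded by \eqref{eq:moments}. The angle $\alpha=\arctan X$ has additive noise:
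\[
 d\alpha_i=\Big(-X_i-X_i^3+\frac{h+D(\Delta X)_i}{g(X_i)}\Big)dt+\sigma\,dW_i .
\]
Therefore $\vartheta=\arctan X-\arctan Y\in[0,\pi)$ has no martingale part. We show that a
weighted mean of $\vartheta$ decays.

Put $r=(1+X^2+Y^2)^{1/2}$. We claim that
\begin{equation}\label{eq:angle}
 r\vartheta/13\le\delta\le r^2\vartheta .
\end{equation}
The upper bound is the mean value theorem. The lower bound follows from $\vartheta<\pi$ if
$\delta\ge r/4$. Otherwise $(1+y^2)^{1/2}\ge r/\sqrt2-r/4\ge r/3$ for $y\in[Y,X]$, and so
$\vartheta\le9\delta/r^2$.

Let $Q=\sum_{k\ge0}2^{-k-1}\hat P^k$. This matrix is stochastic and satisfies
\[
 P\le8Q,\qquad QP\le4Q,\qquad P^*Q\le4Q .
\]
With $\bar r=(Qr^6)^{1/6}$, Jensen's inequality gives $1\le Pr\le8\bar r$ and $Qr^2\le\bar r^2$.
The functions $1/g(y)$ and $y/g(y)$ are $1$-Lipschitz in $\arctan y$. Also
$X+X^3-Y-Y^3\ge r^2\delta/2$. Hence
\begin{equation}\label{eq:thetadot}
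 \dot\vartheta\le-\tfrac12r^2\delta+DP\delta+\big(1+D+DP|Y|\big)\vartheta
 \le-\tfrac12r^2\delta+DP\delta+16\bar D\bar r\vartheta .
\end{equation}

We use the weight
\[
 \omega=2-\beta_1\alpha^2+\beta_2\sigma^{-4}Qr^2,\qquad \beta_1=1/200,
\]
with $\beta_2\in(0,1]$ to be chosen. It satisfies $\omega\ge1$ and $P^*\omega\le4\omega$. By
Young's inequality the drift of $X^2$ is at most $C\sigma^6-X^6+DP(X^2)$, and likewise for $Y$.
Since $r^6\le9(1+X^6+Y^6)$, the drift of $\omega$ is at most
\begin{equation}\label{eq:omegadot}
 -\beta_1\sigma^2+\pi\beta_1\big(r^3+16\bar D\bar r\big)
 +\beta_2\sigma^{-4}\big(C\sigma^6-\tfrac19\bar r^6+4D\bar r^2\big).
\end{equation}

We now differentiate $\E[\vartheta\omega]$, with all quantities evaluated at $o$. Translation
invariance gives $\E[\omega P\delta]=\E[\delta P^*\omega]\le4\E[\delta\omega]$. By
\eqref{eq:angle},
\[
 \pi\beta_1r^3\vartheta\le\tfrac14r^2\delta\omega,\qquad
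 \big(4D-\tfrac14r^2\big)\delta\le\big(4D-\tfrac14r^2\big)^+r^2\vartheta\le16D^2\vartheta .
\]
Combining these with \eqref{eq:thetadot} and \eqref{eq:omegadot}, we obtain
$\frac d{dt}\E[\vartheta\omega]+\E[\vartheta\omega]\le\E[\vartheta\Psi]$, where
\[
 \Psi=\big(1+16D^2+16\bar D\bar r\big)\omega-\beta_1\sigma^2+16\pi\beta_1\bar D\bar r
 +\beta_2\sigma^{-4}\big(C\sigma^6-\tfrac19\bar r^6+4D\bar r^2\big).
\]
Write $\bar r=\sigma y$. Then $\omega\le2+y^2$, and
\[
 \sigma^{-2}\Psi\le C\frac{\bar D}\sigma(1+y^3)-\beta_1+C\beta_2-\frac{\beta_2}9y^6 .
\]
Choose $\beta_2$ with $C\beta_2\le\beta_1/2$. There is then an absolute constant $C_0\ge1$ such
that the right side is negative for all $y\ge0$ whenever $\sigma\ge C_0\bar D$. In that case
$\E\vartheta\to0$. Finally, $\E\delta\le(\E r^4)^{1/2}(\pi\E\vartheta)^{1/2}\to0$ by
\eqref{eq:angle}. This completes the proof of Theorem~\ref{thm:disorder}.\qed

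\subsection{Equations for the mean and variance}\label{ssec:closure}

We turn to Theorem~\ref{thm:order}. By symmetry it is enough to treat $m^+$. From now on
$\sigma\in J$ and $|h|\le\eta_0D^{-1/2}$. In case (A), $\eta_0$ is given by
Lemma~\ref{lem:barriers}; in case (B) we take $\eta_0=1$. All limits as $D\to\infty$ are uniform
in $\sigma$ and $h$.

We first record bounds on the heat kernel. In case (B),
$\sum_jH_t(i,j)^2\le e^{-2D(1-\varrho)t}$. In case (A), let $r_p$ be the range of $p$, and
choose $c_p>0$ with $D(e^{c_pr_p/D}-1)\le\frac12$ for all $D\ge1$. Then
\begin{equation}\label{eq:heat}
 H_t(i,j)\le\frac C{1+Dt},\qquad H_t(i,j)\le e^{t/2-c_p|i-j|/D}.
\end{equation}
For the first bound, choose two linearly independent steps of the random walk with kernel $H_t$,
and condition on the numbers of all other steps. Two independent Poisson variables with means
of order $Dt$ must then take prescribed values. The second bound is Chernoff's inequality for
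the total number of steps.

\begin{lemma}\label{lem:upper}
Under Hypothesis~\ref{hyp}, $m^+\le x_*+o(1)$ as $D\to\infty$.
\end{lemma}

\begin{proof}
Start $x$ from $\mu^+$, and let $Z_i(t)=\sigma\sum_j\int_0^tH_{t-s}(i,j)g(x_j)\,dW_j$. By the
Burkholder and Minkowski inequalities and \eqref{eq:moments}, for fixed $t$ and $k\ge2$,
\[
 \sup_{s\le t}\|Z_i(s)\|_{L^k}^2\le C\int_0^t\sum_jH_s(i,j)^2\,ds\longrightarrow0
 \qquad\text{as }D\to\infty .
\]
The process $y=x-Z$ solves $\dot y=D\Delta y+b(y+Z)+h$. We have $b(y)\le-c(y-x_*)$ for
$y\ge x_*$. Convexity and translation invariance therefore give
\[
 \frac d{dt}\E(y_o-x_*)^+\le-c\,\E(y_o-x_*)^++\E|b(x_o)-b(x_o-Z_o)|+|h| .
\]
Hence $m^+=\E y_o(t)\le x_*+Ce^{-ct}+o(1)$, and $t$ is arbitrary.
\end{proof}

For the lower bound we let $x$ be the solution with $x(0)\equiv x_*$, for the rest of
Section~\ref{sec:proofs}. Its moments are bounded uniformly in $t$ and $D$. Since $x\le X$,
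\begin{equation}\label{eq:lower}
 m^+\ge\limsup_{t\to\infty}\E x_o(t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:order} in case (B)]
Let $m(t)$ and $v(t)$ be the mean and variance of $x_o(t)$. We use the known spectral bound for
equivariant functions of independent variables (see \cite{LN}):
\begin{equation}\label{eq:fiid}
 \sum_jp(j)\operatorname{Cov}(x_o,x_j)\le\varrho v .
\end{equation}
Here is a proof. By $L^2$ approximation we may suppose that $x_o$ depends on finitely many
$W_j$. The covariance matrix $\Sigma$ is then a bounded positive operator on $\ell^2(G)$ that
commutes with the left translations $L_j$. With $f=\Sigma^{1/2}\mathbf 1_{\{o\}}$, we have
$\operatorname{Cov}(x_o,x_j)=\langle f,L_jf\rangle$ and $\|f\|^2=v$. The symmetric part of
$\sum_jp(j)L_j$ is conjugate to $\hat P$ under $i\mapsto i^{-1}$, and \eqref{eq:fiid} follows.

It\^o's formula, \eqref{eq:fiid}, the Cauchy--Schwarz inequality and the moment bounds now give
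the closed system
\[
 \dot v\le C-2D(1-\varrho)v,\qquad \dot m\ge b(m)-|h|-C\sqrt v,\qquad v(0)=0,\quad m(0)=x_* .
\]
Thus $v\le C/D$ at all times. Fix a small $q>0$. Since $b(x_*-q)>0$, the mean cannot cross the
level $x_*-q$ when $D$ is large. Now apply \eqref{eq:lower} and Lemma~\ref{lem:upper}.
\end{proof}

\subsection{Comparison with the averaged system}\label{ssec:comparison}

From here on we assume (A). The function $V(y)=(1+y^2)^{1/2}$ is convex. It\^o's formula gives a
constant $C_V$ such that $V_j=V(x_j)$ satisfies
\begin{equation}\label{eq:V}
 dV_j\le\big(C_V-V_j-\tfrac12V_j^5+D(\Delta V)_j\big)dt+dM'_j,\qquad
 d\langle M'_j\rangle\le\sigma^2V_j^4\,dt,
\end{equation}
where $M'_j$ is a stochastic integral against $W_j$. We fix $q\in(0,q_0]$ and apply
Lemma~\ref{lem:barriers} with $K=2(\max J+C_V+1)$. Constants may now depend on $q$. We set
\[
 R=\lceil D^3\rceil,\qquad\lambda=\eps^{1/2},\qquad\zeta=\eps^{2/3},\qquad
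 M_j(t)=\sigma\int_0^tg(x_j)\mathbf 1_{\{|x_j|\le K\}}\,dW_j .
\]

Let $i\in\Z^d$, $k\ge1$ and $a\in\{0,1,2,3\}$. Write $\Lambda_i=\{j:|j-i|\le R\}$, $t_0=(k-1)T$
and $I_k=[t_0,kT]$. Translate the barrier by setting $u_j(t)=u^a_{j-i}(t-t_0)$. Define
$Z=Z^{i,k,a}$ on $I_k$ by $Z(t_0)=0$, $Z=0$ outside $\Lambda_i$, and
\begin{equation}\label{eq:Z}
 dZ_j=\big(D(\Delta Z)_j+(b'(u_j)-\lambda)Z_j\big)dt+dM_j,\qquad j\in\Lambda_i .
\end{equation}
This is the linearisation about the barrier, with a weak damping that keeps its variance small.

\begin{lemma}\label{lem:comparison}
Let $D$ be large. Suppose that, throughout $I_k$, we have $|Z|\le\zeta$ and $|x_j|\le K$ for
$|j-i|\le2R$. If $x(t_0)\ge u(t_0)$ on $\Lambda_i$, then $x_i(kT)\ge u_i(kT)-q/2$.
\end{lemma}

\begin{proof}
The stochastic integrals cancel in $w=x-u-Z$. On $\Lambda_i$,
\[
 \dot w=D\Delta w+b(x)-b(x-w)+\Big\{\mathcal R[u]+h+\lambda Z+b(u+Z)-b(u)-b'(u)Z\Big\}.
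\]
The term in braces is at least $\eta_0\eps-\eps^{7/6}-C\eps^{4/3}\ge0$. Where $w_j<0$ we therefore
have $\dot w_j\ge D(\Delta w)_j+Bw_j$. Put
\[
 \bar w_j(t)=(K+C_1)\exp\Big((B+1)(t-t_0)+c_p\big(|j-i|-R\big)/D\Big).
\]
By the choice of $c_p$, $\partial_t\bar w\ge D\Delta\bar w+(B+\frac12)\bar w$. The sum $w+\bar w$ is
positive on $\Lambda_i$ at time $t_0$, and it is nonnegative for $R<|j-i|\le2R$ throughout $I_k$.
At a first zero in $\Lambda_i$ its time derivative would be strictly positive, which is
impossible. Hence
\[
 x_i(kT)\ge u_i(kT)-\zeta-C\exp\big((B+1)D-c_pD^2\big),
\]
and the last two terms tend to zero.
\end{proof}

Partition $\Z^d$ into a grid of cubes of side $R$. A \emph{cell} is a pair $(\mathsf Q,k)$, where
$\mathsf Q$ is a cube and $k\ge1$. It contains the points $(i,k)$ with $i\in\mathsf Q$. The cell
is \emph{wild} if one of the following occurs:
\begin{enumerate}
\item[(W1)] $|x_i(t)|>K$ for some $i\in\mathsf Q$ and $t\in I_k$;
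\item[(W2)] $\max_j\sup_{t\in I_k}|Z_j^{i,k,a}(t)|>\zeta$ for some $i\in\mathsf Q$ and some $a$.
\end{enumerate}
A point $(i,k)$ is \emph{faulty} if some $(j,k)$ or $(j,k-1)$ with $|j-i|\le3R$ lies in a wild cell.
It is \emph{bad} if $x_i(kT)<x_*-q$. No point with $k=0$ is bad.

\begin{lemma}\label{lem:parents}
Let $D$ be large, and let $(i,k)$ be bad but not faulty. For each $a\in\{1,2,3\}$ there is a bad
point $(j,k-1)$ with $|j-i|\le R$ and $n_a\cdot(j-i)>s_a$.
\end{lemma}

\begin{proof}
First, $x_j(t_0)\ge-x_*-q$ for all $j\in\Lambda_i$. This is clear if $k=1$. If $k\ge2$, it follows
from Lemma~\ref{lem:comparison} applied at $(j,k-1)$ with the flat barrier.

Suppose that the claim fails for some $a$. Then $x_j(t_0)\ge x_*-q$ for all $j\in\Lambda_i$ with
$n_a\cdot(j-i)>s_a$. By part 2 of Lemma~\ref{lem:barriers}, $x(t_0)$ lies above the translate of
$u^a$ on $\Lambda_i$. Lemma~\ref{lem:comparison} gives $x_i(kT)\ge x_*-q$, a contradiction.
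\end{proof}

\subsection{Large deviations of the noise}\label{ssec:LD}

Wild cells are not independent, since they are defined through the interacting process.
Martingale bounds that hold in every state take the place of independence.

\begin{lemma}\label{lem:wild}
For large $D$ and every $N\ge1$, the probability that $N$ given distinct cells are all wild is at
most $\exp(-cND^{1/12})$.
\end{lemma}

\begin{proof}
At least half of the cells are wild for the same reason, and there are at most $2^N$ choices of
that subset. So it suffices to treat (W1) and (W2) separately. Divide each $I_k$ into $R$ intervals
of length $\tau=T/R\le D^{-2}$, whose endpoints we call grid times.

\emph{Case (W1).} For the $l$th cell fix a site $i_l$ and a grid interval $[t_l-\tau,t_l]$. There
are $R^{(d+1)N}$ choices in all. We bound the probability of the event $\mathcal E$ that, for
every $l$, $|x_{i_l}|$ exceeds $K$ in the chosen interval. For $0\le t\le t_l$ put
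\[
 \phi^l_j(t)=e^{-(t_l-t)}H_{t_l-t}(i_l,j),\qquad F^l(t)=\sum_j\phi^l_j(t)V_j(t),
\]
and set $\phi^l=0$ after $t_l$. Then $F^l(0)\le V(x_*)=\sigma$ and $\int\sum_j\phi^l_j\,dt\le1$.
By \eqref{eq:V},
\[
 dF^l\le\sum_j\phi^l_j\Big(\big(C_V-\tfrac12V_j^5\big)dt+dM'_j\Big).
\]
On the chosen interval $\phi^l_{i_l}\ge e^{-(1+D)\tau}\ge\frac12$. So on $\mathcal E$ each $F^l$
reaches $K/2$. Let $\tau_l$ be the first time it does so, or $t_l$ if it never does. Put
\[
 \Theta=D^{1/7},\qquad \Phi_j(t)=\Theta\sum_l\phi^l_j(t)\mathbf 1_{\{t\le\tau_l\}} .
\]
By the choice of $K$, on $\mathcal E$ we have
\[
 \sum_j\int\Phi_j\,dM'_j-\frac12\sum_j\int\Phi_jV_j^5\,dt\ge\Theta N .
\]
Considering the cases $V\ge\sigma^2\Phi$ and $V<\sigma^2\Phi$ shows that
$\sigma^2\Phi^2V^4\le\Phi V^5+\sigma^{10}\Phi^6$. Thus, on $\mathcal E$, the stochastic exponential
of $\sum_j\int\Phi_j\,dM'_j$ ends at a value of at least
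\begin{equation}\label{eq:expmart}
 \exp\Big(\Theta N-C\sum_j\int\Phi_j^6\,dt\Big).
\end{equation}
The cells are distinct, with side $R\ge D$ and duration $T\ge1$. The second bound in
\eqref{eq:heat} therefore gives $\sum_l\phi^l_j(t)^{4/5}\le C$. By H\"older's inequality,
\[
 \Big(\sum_l\phi^l_j\Big)^6\le\Big(\sum_l(\phi^l_j)^{4/5}\Big)^5\sum_l(\phi^l_j)^2
 \le C\sum_l(\phi^l_j)^2 .
\]
The first bound in \eqref{eq:heat} now gives
$\sum_j\int\Phi_j^6\,dt\le C\Theta^6N(\log D)/D\le N$. A stochastic exponential has mean at most
one, so \eqref{eq:expmart} yields $\P(\mathcal E)\le e^{-(\Theta-C)N}$. This absorbs the factor
$R^{(d+1)N}$.

\emph{Case (W2).} Let $S\le S^u$ be the propagator with zero boundary values outside $\Lambda_i$.
It is deterministic, and
\[
 Z_j(t)=\sum_{j'\in\Lambda_i}\int_{t_0}^te^{-\lambda(t-s)}S(t,s)_{jj'}\,dM_{j'}(s).
\]
With $s'=\min(s+1,t)$ we have $S(t,s)=S(t,s')S(s',s)$ and $S(s',s)\le e^BH_{s'-s}$. By
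\eqref{eq:barrier} and \eqref{eq:heat},
\[
 \sum_{j'}S(t,s)_{jj'}^2\le\max_{j'}S(t,s)_{jj'}\sum_{j'}S(t,s)_{jj'}
 \le\frac{Ce^{2C_1\eps(t-s)}}{1+D\min(t-s,1)} .
\]
For fixed $t$, then, $Z_j(t)$ is the final value of a continuous martingale whose quadratic
variation is surely at most
\[
 C\big(\log D+\lambda^{-1}\big)/D\le C\eps^{3/2}.
\]
The increment of $M_j$ within a grid interval satisfies the same bound. The drift matrix in
\eqref{eq:Z} has $\ell^\infty$ operator norm at most $3D$, and $3D\tau\le3/D$. By Gronwall's
inequality, (W2) implies that either some $|Z_j|$ at a grid time, or some increment of $M_j$
from the start of a grid interval and within it, exceeds $\zeta/3$ in absolute value.

So for each cell one of at most $R^C$ specified continuous martingales reaches $\zeta/3$. Each has
quadratic variation at most $C\eps^{3/2}$, and is driven only by the noise during $I_k$ at sites
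within distance $R$ of the cube. Colour the cubes by their indices modulo $3$, and keep
$N'\ge3^{-d}N$ cells of one colour. Martingales that belong to different kept cells are
orthogonal. Choose one for each kept cell, stop it when it reaches $\zeta/3$, and add them. The
sum has quadratic variation at most $CN'\eps^{3/2}$. It reaches $N'\zeta/3$ with probability at most
\[
 \exp\big(-cN'\zeta^2\eps^{-3/2}\big)=\exp\big(-cN'D^{1/12}\big).
\]
This absorbs the $R^{CN'}$ choices.
\end{proof}

\subsection{Persistence of order}\label{ssec:peierls}

Lemma~\ref{lem:parents} is an eroder property in the sense of Toom. Its range grows with $D$, so
we need a version of his theorem with polynomial dependence on the range. We obtain it by
counting sets of faulty cells, rather than the contours that connect them.

\begin{lemma}\label{lem:toom}
Let $D$ be large. For each point $w$ there are deterministic families $\mathcal F_N(w)$, $N\ge1$, of
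sets of $N$ cells, with $|\mathcal F_N(w)|\le(CR^{d+1})^N$, such that the following holds. If $w$ is
bad, then for some $N$ and some member of $\mathcal F_N(w)$, each of its cells contains a faulty
point.
\end{lemma}

\begin{proof} See Appendix~\ref{app:toom}. \end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order} in case (A)]
A cell that contains a faulty point has a wild cell among at most $2\cdot7^d$ nearby cells. Each
wild cell serves at most $2\cdot7^d$ cells in this way. By Lemma~\ref{lem:wild}, $N$ given cells
all contain faulty points with probability at most $C^N\exp(-cND^{1/12})$. Lemma~\ref{lem:toom}
gives
\[
 \sup_{k\ge0}\P\big(x_0(kT)<x_*-q\big)\le\sum_{N\ge1}\big(CR^{d+1}e^{-cD^{1/12}}\big)^N
 \longrightarrow0\qquad\text{as }D\to\infty .
\]
Second moments are uniformly bounded, so $\E x_0(kT)\ge x_*-2q$ for all $k$ when $D$ is large. By
\eqref{eq:lower}, $m^+\ge x_*-2q$. The number $q$ is arbitrarily small, and $\eta_0$ does not depend
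on it. Lemma~\ref{lem:upper} completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the transition of Van den Broeck, Parrondo and Toral is not an artefact of the
mean-field approximation. It occurs with a fixed number of neighbours, in every dimension
$d\ge2$, at the level of invariant measures. At strong coupling the threshold and the order
parameter are those of the averaged equation.

The main case left open is a symmetric coupling on $\Z^d$. There the fronts of the averaged
equation do not advance, and droplets can shrink only through their curvature. A proof would have
to control that effect at every scale without reversibility. The same obstacle arises for the
symmetric majority vote process, where coexistence is likewise known on trees \cite{BrG}.

A second question is the location of the upper phase boundary. We do not expect the condition
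$\sigma\ge C_0(1+D)$ to be sharp, and we have not shown that the ordered values of $\sigma$ form a
single interval.

\appendix

\section{Proof of Lemma~\ref{lem:wp}}\label{app:wp}

For finite $\Lambda\subset G$, let $x^\Lambda$ solve \eqref{eq:model} in $\Lambda$ and vanish outside.
By convexity of $y^{2k}$, the drift of $(x^\Lambda_i)^{2k}$ is at most
\[
 C-(x_i^\Lambda)^{2k+4}+D\big(\Delta(x^\Lambda)^{2k}\big)_i,
\]
where $C$ depends only on $k$ and an upper bound for $\sigma$. Hence there is no explosion, and all
moments are finite given the initial condition. By Jensen's inequality,
$\max_i\E(x^\Lambda_i)^{2k}$ is a subsolution of $\dot y=C-y^{1+2/k}$. This gives
\eqref{eq:moments} for $x^\Lambda$, the bound $C_k(1+t^{-k/2})$ being obtained first conditionally
on the initial condition. The case $k=1$ also bounds $\int_0^t\E(x_i^\Lambda)^6\,ds$ uniformly in
$i$ and $\Lambda$.

Let $x$ and $y$ be tempered processes that satisfy the equation at site $i$ with the same noise.
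Since $g$ is locally Lipschitz, $x_i-y_i$ has no local time at zero. Put
$f_j(t)=e^{(D-B)t}\,\E(x_j(t)-y_j(t))^+$. Tanaka's formula, localisation and Fatou's lemma give
\begin{equation}\label{eq:tanaka}
 f_i(t)\le f_i(0)+D\int_0^t(Pf)_i(s)\,ds .
\end{equation}
Apply this to $x^\Lambda$ and $x^{\Lambda'}$ with $\Lambda\subset\Lambda'$, in both orders, and
iterate for as long as the sites remain in $\Lambda$. This shows that $x_i^\Lambda(t)$ is Cauchy in
$L^1$ as $\Lambda\uparrow G$, locally uniformly in $t$. The bound on sixth moments makes
$b(x_i^\Lambda)$ and $g(x_i^\Lambda)^2$ uniformly integrable on bounded time intervals. The limit is
therefore a strong solution, and it satisfies \eqref{eq:moments}. For two tempered solutions,
iterating \eqref{eq:tanaka} gives
\begin{equation}\label{eq:L1}
 \sup_i\E\big(x_i(t)-y_i(t)\big)^+\le e^{Bt}\sup_i\E\big(x_i(0)-y_i(0)\big)^+ .
\end{equation}
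This implies uniqueness, translation equivariance and preservation of order.

The solution $x^M$ started from the constant $M$ increases with $M$. By \eqref{eq:moments} and
translation invariance, for $t>0$ it converges in $L^1$, uniformly over sites. By \eqref{eq:L1} its
limit $X$ is a solution. For tempered initial data $\sup_i\E(x_i(0)-M)^+\to0$, so \eqref{eq:L1}
gives $x\le X$. The argument for $Y$ is the same.

Finally, extend the Brownian motions to negative times, and let $X^{(s)}$ be the solution started
from $+\infty$ at time $-s$. By part 2 it decreases as $s$ increases. By \eqref{eq:moments} and
\eqref{eq:L1} it converges to a stationary, translation-invariant, tempered solution. Since
$X^{(s)}(0)$ has the law of $X(s)$, part 3 follows for $X$, and likewise for $Y$.\qed

\section{Proof of Lemma~\ref{lem:toom}}\label{app:toom}

The construction is Toom's \cite{Toom}, in the form with poles and forks due to Berman and Simon
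\cite{BS} and G\'acs \cite{Gacs}.

We call $k$ the \emph{level} of the point $y=(i,k)$, and write $n_a\cdot y$ for $n_a\cdot i$. Two
points are \emph{close} if their sites differ by at most $2R$ and their levels by at most one. The
\emph{span} of a triple is $\operatorname{sp}(y_1,y_2,y_3)=\sum_an_a\cdot y_a$. Since $\sum_an_a=0$,
there is $A\le CR$ such that
\begin{equation}\label{eq:A}
 2+3\,|\operatorname{sp}(y_1,y_2,y_3)|\le A\qquad\text{for pairwise close }y_1,y_2,y_3 .
\end{equation}

Let $w$ be bad. For each bad point that is not faulty, choose three \emph{parents}, one for each
$a$, by Lemma~\ref{lem:parents}. Faulty points have no parents. Form the finite graph on $w$ and
its ancestors in which each point is joined to its parents, and any two faulty points of the same
cell are joined. A \emph{$k$-cluster} is a component of the subgraph induced on levels at most $k$.

\medskip\noindent\emph{Claim.} Let $y_1,y_2,y_3$, called poles, be points of level $k$ in a
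$k$-cluster $\mathcal C$. There is a connected graph on a subset of $\mathcal C$ that contains the
poles and whose edges join close points, such that
\begin{equation}\label{eq:claim}
 E+3\operatorname{sp}(y_1,y_2,y_3)\le A(2N-1).
\end{equation}
Here $E$ is its number of edges, and $N\ge1$ is the number of cells that contain one of its faulty
points.

\medskip
We argue by induction on $k$. If $\mathcal C$ contains a faulty point of level $k$, then it consists
of faulty points of a single cell. We join the poles by at most two edges, and \eqref{eq:claim}
follows from \eqref{eq:A}. This covers $k=1$, because no point of level $0$ is bad.

Otherwise let $y_a'$ be the $a$th parent of $y_a$. Since $\sum_as_a\ge1$,
\begin{equation}\label{eq:gain}
 \operatorname{sp}(y_1',y_2',y_3')\ge\operatorname{sp}(y_1,y_2,y_3)+1 .
\end{equation}
Call two $(k-1)$-clusters in $\mathcal C$ adjacent if each contains a parent of the same point of
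level $k$. For each adjacent pair fix two such parents; they are close, and we call them a
\emph{fork}. This adjacency graph is connected. Take a minimal subtree whose clusters together
contain $y'_1,y'_2,y'_3$. It has clusters $\mathcal C_1,\dots,\mathcal C_r$ and $r-1$ forks.

Give $\mathcal C_\nu$ the following poles. If $y_a'\in\mathcal C_\nu$, then $y_a^\nu=y_a'$. If not,
$y^\nu_a$ is the endpoint in $\mathcal C_\nu$ of the fork that leads towards $y'_a$. For fixed $a$,
the poles $y_a^1,\dots,y_a^r$ consist of $y'_a$ and exactly one endpoint of each fork. By
\eqref{eq:A},
\begin{equation}\label{eq:forks}
 3\operatorname{sp}(y_1',y_2',y_3')\le3\sum_\nu\operatorname{sp}(y_1^\nu,y_2^\nu,y_3^\nu)+(A-2)(r-1).
\end{equation}

Take the graphs given by the induction hypothesis in the $\mathcal C_\nu$, with parameters $E_\nu$
and $N_\nu$. Add the forks and the three edges $y_ay'_a$. By minimality of the subtree, each side of
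each fork contains some $y'_a$. Every endpoint of a fork is therefore a pole, and the new graph is
connected. Faulty points in different clusters lie in different cells, so $N=\sum_\nu N_\nu$. Also
$E\le\sum_\nu E_\nu+(r-1)+3$. By \eqref{eq:gain} and \eqref{eq:forks},
\[
 E+3\operatorname{sp}(y_1,y_2,y_3)\le\sum_\nu A(2N_\nu-1)+A(r-1)=A(2N-1).
\]
This proves the claim.

Apply the claim with all three poles equal to $w$. The span is zero, so $E\le2AN$. A walk from $w$
with at most $4AN$ steps visits the whole graph. Index the cells by points of $\Z^{d+1}$; each step
changes the index by at most $2$. List the $N$ cells in the order in which the walk first meets
their faulty points. The successive displacements $v_1,\dots,v_N\in\Z^{d+1}$, starting from the cell
of $w$, satisfy $\sum_l|v_l|\le8AN$. The number of such sequences is at most
\[
 e^{8N}\Big(\sum_{v\in\Z^{d+1}}e^{-|v|/A}\Big)^N\le(CR^{d+1})^N .
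\]
Let $\mathcal F_N(w)$ consist of the sets of $N$ distinct cells that arise from these sequences.\qed

\begin{thebibliography}{99}

\bibitem{AM} D.~Avitabile and J.~MacLaurin, \emph{Neural fields and noise-induced patterns in
neurons on large disordered networks}, arXiv:2408.12540 (2024).

\bibitem{BG} C.~H.~Bennett and G.~Grinstein, \emph{Role of irreversibility in stabilizing complex
and nonergodic behavior in locally interacting discrete systems}, Phys. Rev. Lett., 55 (1985),
pp.~657--660.

\bibitem{BS} P.~Berman and J.~Simon, \emph{Investigations of fault-tolerant networks of computers},
in Proc. 20th ACM Symposium on Theory of Computing, 1988, pp.~66--77.

\bibitem{BrG} M.~Bramson and L.~F.~Gray, \emph{The majority vote process and other consensus
processes on trees}, Ann. Appl. Probab., 31 (2021).

\bibitem{DN} R.~Durrett and C.~Neuhauser, \emph{Particle systems and reaction-diffusion equations},
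Ann. Probab., 22 (1994), pp.~289--333.

\bibitem{FM} P.~C.~Fife and J.~B.~McLeod, \emph{The approach of solutions of nonlinear diffusion
equations to travelling front solutions}, Arch. Rational Mech. Anal., 65 (1977), pp.~335--361.

\bibitem{Gacs} P.~G\'acs, \emph{A new version of Toom's proof}, technical report, Boston University,
1995.

\bibitem{HJG} Y.~He, C.~Jayaprakash, and G.~Grinstein, \emph{Generic nonergodic behavior in locally
interacting continuous systems}, Phys. Rev. A, 42 (1990), p.~3348.

\bibitem{HL} W.~Horsthemke and R.~Lefever, \emph{Noise-Induced Transitions}, Springer, Berlin, 1984.

\bibitem{IGTS} M.~Iba\~nes, J.~Garc\'ia-Ojalvo, R.~Toral, and J.~M.~Sancho, \emph{Noise-induced
scenario for inverted phase diagrams}, Phys. Rev. Lett., 87 (2001), 020601.

\bibitem{Kes} H.~Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand., 7 (1959),
pp.~146--156.

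\bibitem{LP} E.~Lu\c con and C.~Poquet, \emph{Emergence of oscillatory behaviors for excitable
systems with noise and mean-field interaction: a slow-fast dynamics approach}, Comm. Math. Phys.,
373 (2020), pp.~907--969.

\bibitem{LN} R.~Lyons and F.~Nazarov, \emph{Perfect matchings as IID factors on non-amenable groups},
European J. Combin., 32 (2011), pp.~1115--1125.

\bibitem{SSG} F.~Sagu\'es, J.~M.~Sancho, and J.~Garc\'ia-Ojalvo, \emph{Spatiotemporal order out of
noise}, Rev. Mod. Phys., 79 (2007), pp.~829--882.

\bibitem{Sch} M.~Scheutzow, \emph{Noise can create periodic behavior and stabilize nonlinear
diffusions}, Stochastic Process. Appl., 20 (1985), pp.~323--331.

\bibitem{Toom} A.~L.~Toom, \emph{Stable and attractive trajectories in multicomponent systems}, in
Multicomponent Random Systems, Dekker, New York, 1980, pp.~549--575.

\bibitem{THF} J.~Touboul, G.~Hermann, and O.~Faugeras, \emph{Noise-induced behaviors in neural mean
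field dynamics}, SIAM J. Appl. Dyn. Syst., 11 (2012), pp.~49--81.

\bibitem{VPT} C.~Van den Broeck, J.~M.~R.~Parrondo, and R.~Toral, \emph{Noise-induced nonequilibrium
phase transition}, Phys. Rev. Lett., 73 (1994), pp.~3395--3398.

\bibitem{VPTK} C.~Van den Broeck, J.~M.~R.~Parrondo, R.~Toral, and R.~Kawai, \emph{Nonequilibrium
phase transitions induced by multiplicative noise}, Phys. Rev. E, 55 (1997), pp.~4084--4094.

\end{thebibliography}

\end{document}
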